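\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ggm}{\Gamma^{\rm gm}}
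\newenvironment{pf}{\smallskip\noindent{\bf Proof.}\ }{\qed\smallskip}

\title{Grothendieck ring of geometric categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal, Larsen and Lunts defined a ring $\Gamma$ generated by the derived categories of smooth projective varieties. Its relations come from those semiorthogonal decompositions whose summands are again derived categories of varieties. We prove that $\Gamma$ is a subring of the ring obtained by allowing all semiorthogonal summands. More precisely, every equality between classes of varieties in the larger ring comes from two decompositions of the derived category of a single rational variety. As applications we describe the image of $\Gamma$ and show that each element of the kernel of the categorical motivic measure comes from one decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

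Let $D(X)$ be the bounded derived category of coherent sheaves on a smooth projective variety $X$, with its standard enhancement. The ring $\Gamma$ of [BLL] is generated by the classes $[D(X)]$, subject to the relation
$$[D(X)]=[D(Y_1)]+\dots+[D(Y_n)]$$
for every semiorthogonal decomposition of $D(X)$ with summands $D(Y_i)$. It is the target of the categorical motivic measure.

Many semiorthogonal summands are not derived categories of varieties. It is suggested in [BLL, Remark 7.2] that they too could be taken as generators. This leads to the Grothendieck ring $\Ggm$ of {\it geometric} categories, which was studied in [BGLL]. It is also pointed out in [BLL] that the map from $\Gamma$ to a ring with more generators may have a kernel. In this paper we show that the map $\Gamma\to\Ggm$ has none.

To see what has to be proved, suppose that
$$D(X)=(\cA,E_1,\dots,E_m),\qquad D(Y)=(\cA,F_1,\dots,F_m),$$
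where the $E_i$ and $F_i$ are exceptional objects. This happens, for instance, for certain pairs of Gushel--Mukai varieties [KuPe]. Then $X$ and $Y$ have the same class in $\Ggm$, but no defining relation of $\Gamma$ is in sight. A general equality in $\Ggm$ may pass through a long chain of such categories $\cA$. One cannot argue by passing to common refinements: the Jordan--H\"older property fails, and a nonzero summand may even have class zero [Kr].

We prove, over any field, that $X$ and $Y$ have the same class in $\Ggm$ if and only if there are a rational smooth projective variety $W$ and smooth projective varieties $Z_1,\dots,Z_r$ with
$$D(W)=(D(X),D(Z_1),\dots,D(Z_r))=(D(Y),D(Z_1),\dots,D(Z_r)).$$
The same holds for sums of classes of varieties (Theorem \ref{main}). Hence $\Gamma\to\Ggm$ is injective.

There are two applications. First, the class of a geometric category lies in $\Gamma$ exactly when the category is the orthogonal, in some $D(W)$, to a semiorthogonal collection of derived categories of varieties. Second, in characteristic zero every element of the kernel of the motivic measure is congruent modulo $\bbL-1$ to $[W]-\sum[Y_i]$ for a {\it single} decomposition $D(W)=(D(Y_1),\dots,D(Y_n))$.

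The proof has a geometric part and a formal part. The geometric part refines Orlov's theorem [Or3] that a gluing of geometric categories is geometric. What we add is control of the orthogonal complement. The idea of writing a complex as the direct image of a line bundle on a tower of projective bundles is Orlov's. The formal part is modelled on the cofinality theorem for dense subcategories [Th].

This falls short of a complete description of the ring. We do not compute $\Gamma$. We also prove nothing about relations that pass through saturated categories which are not geometric. So the injectivity of the map from $\Gamma$ to the Grothendieck ring of all saturated categories is not settled here.

\section{Saturated categories and gluing}

Fix a field $k$. A {\it variety} means a connected smooth projective scheme over $k$, except when we speak of the Grothendieck ring of varieties. All categories are $k$-linear DG categories. An {\it equivalence} is a quasi-equivalence, and an {\it embedding} is a fully faithful quasi-functor.

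The material of this section is standard; see [BoKa], [Dr], [KuLu], [LuSc], [Or3], [ToVa].

\subsection{Semiorthogonal decompositions}

A category is {\it saturated} if it is smooth, proper and pretriangulated, and its homotopy category is Karoubian. We write $\cC=(\cC_1,\dots,\cC_n)$ for a semiorthogonal decomposition, so that $\Hom(\cC_j,\cC_i)$ is acyclic for $j>i$.

\begin{prop}\label{facts}
a) For a variety $X$ the category $D(X)$ is saturated.

b) A semiorthogonal summand of a saturated category is saturated.

c) If $\cA\subset\cC$ is an embedding of saturated categories, then $\cA$ is admissible, and the two projections $\cC\to\cA$ lift to quasi-functors. Both $\cA^\perp$ and ${}^\perp\cA$ are equivalent to the DG quotient $\cC/\cA$.

d) Let $M$ be a DG functor from a saturated category $\cC$ to complexes of vector spaces. If all values of $M$ have finite dimensional total cohomology, then $M$ is quasi-isomorphic to $\Hom(c,-)$ for some $c\in\cC$.
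\end{prop}

By part c), a decomposition $(\cA,\cB)$ can be mutated to a decomposition $(\cB',\cA)$ with $\cB'\simeq\cB$. So the summands of any decomposition of a saturated category can be put in any order, up to equivalence.

\begin{lemma}\label{quot}
All categories below are saturated.

a) If $\cA\subset\cB\subset\cC$, then $\cC/\cA$ has a decomposition with summands $\cC/\cB$ and $\cB/\cA$.

b) Let $\cC=(\cA',\cB')$ and let $\cA\subset\cA'$, $\cB\subset\cB'$. Then $\cC/(\cA,\cB)$ has a decomposition with summands $\cA'/\cA$ and $\cB'/\cB$.
\end{lemma}

\begin{pf}
a) Write $\cC=(\cP,\cB)$ and $\cB=(\cQ,\cA)$. Then $\cA^\perp=(\cP,\cQ)$.

b) Write $\cA'=(\cP,\cA)$ and $\cB'=(\cB,\cQ)$. Then $\cC=(\cP,\cA,\cB,\cQ)$. Now apply a) to $(\cA,\cB)\subset(\cA,\cB,\cQ)\subset\cC$.
\end{pf}

\subsection{Gluing}

Let $\cA$ and $\cB$ be saturated. By a {\it bimodule} we mean a DG functor $M$ from $\cA^0\otimes\cB$ to complexes, all of whose values have finite dimensional total cohomology. Take the disjoint union of the objects of $\cA$ and $\cB$, keep the morphisms inside each category, and put
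$$\Hom(a,b)=M(a,b),\qquad \Hom(b,a)=0\qquad (a\in\cA,\ b\in\cB).$$
The category of perfect modules over this DG category is the {\it gluing} $\cA\oslash_M\cB$. For $M=0$ it is $\cA\oplus\cB$.

\begin{prop}[{[KuLu], [LuSc], [Or3]}]\label{glue}
The category $\cA\oslash_M\cB$ is saturated and has a decomposition $(\cA,\cB)$. Up to equivalence it depends only on the quasi-isomorphism class of $M$. Conversely, a saturated category $\cC=(\cA,\cB)$ is equivalent to the gluing along $M(a,b)=\Hom_\cC(a,b)$.
\end{prop}

\begin{remark}\label{extend}
Let $\cA\subset\cA'$ and $\cB\subset\cB'$ be embeddings of saturated categories. Every bimodule $M$ for $\cA,\cB$ extends, up to quasi-isomorphism, to a bimodule $M'$ for $\cA',\cB'$: compose $M$ with the projections of Proposition \ref{facts} c). This gives an embedding $\cA\oslash_M\cB\subset\cA'\oslash_{M'}\cB'$, whose quotient is described by Lemma \ref{quot} b).
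\end{remark}

\section{A geometric construction}

\subsection{Types and towers}

\begin{defn}
A {\it list} is a finite unordered collection $\tau=(X_1,\dots,X_n)$ of varieties, possibly empty and possibly with repetitions. We write $\tau+\sigma$ for the union of two lists and put $D(\tau)=\bigoplus D(X_i)$. A saturated category {\it has type} $\tau$ if it has a semiorthogonal decomposition whose summands are equivalent to the $D(X_i)$.
\end{defn}

A category may have several types, or none. If $\cA\subset\cC$, where $\cA$ has type $\tau$ and $\cC/\cA$ has type $\sigma$, then $\cC$ has type $\tau+\sigma$.

Let $K_0[\cV_k]$ be the Grothendieck ring of varieties and $\bbL$ the class of the affine line. We denote by $\{X\}$ the class of $X$ in $K_0[\cV_k]/\langle\bbL-1\rangle$, and put $\{\tau\}=\sum\{X_i\}$.

\begin{defn}
A morphism of varieties $Z\to T$ is a {\it tower} if it is a composition of projectivizations of vector bundles and blowups of smooth connected subvarieties of codimension at least two.
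\end{defn}

A tower over $\Spec k$ is rational and geometrically connected. If $W_1$ and $W_2$ are towers over $\Spec k$, then both projections of $W_1\times W_2$ are towers.

\begin{lemma}\label{tower}
Let $f:Z\to T$ be a tower. Then $f^*:D(T)\to D(Z)$ is an embedding, and $D(Z)/D(T)$ has a type $\rho$ such that $\{Z\}=\{T\}+\{\rho\}$.
\end{lemma}

\begin{pf}
By Lemma \ref{quot} a) it suffices to treat one step. For this we use the two decompositions of [Or1]. If $Z$ is the projectivization of a bundle of rank $d$, take for $\rho$ the list of $d-1$ copies of $T$. If $Z$ is the blowup along $Y$ of codimension $d$, take $d-1$ copies of $Y$. In both cases the equality of classes follows from $\{\bbP^{d-1}\}=d$.
\end{pf}

\subsection{Complexes as direct images of line bundles}

A statement of the following kind is used in [Or3]. We include a short proof.

\begin{lemma}\label{line}
Let $T$ be a variety and $E\in D(T)$. There are a tower $g:Z\to T$, a line bundle $L$ on $Z$ and an integer $m$ such that $E\simeq\bbR g_*L[m]$.
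\end{lemma}

\begin{pf}
After a shift, $E$ has Tor-amplitude in $[0,n]$ for some $n\geq0$. Since $T$ is projective, $E$ is then represented by a complex of vector bundles $E^0\to\dots\to E^n$. We use induction on $n$.

Let $n=0$. If $E\neq0$, take the bundle of one dimensional quotients of $E$ and $L=\cO(1)$. If $E=0$, take $T\times\bbP^1$ and $L=\cO(-1)$.

Let $n>0$, and let $E'$ be the complex $E^0\to\dots\to E^{n-1}$. There is an exact triangle
$$E\longrightarrow E'\stackrel{u}{\longrightarrow}E^n[1-n].$$
Choose a nonzero morphism $v:\cO\to\cO(-2)[1]$ on $\bbP^1$. Define an object $G$ on $T\times\bbP^1$ by the triangle
$$G\longrightarrow E'\boxtimes\cO\stackrel{u\boxtimes v}{\longrightarrow}E^n\boxtimes\cO(-2)[2-n].$$
Since $\bbR\Gamma(v)$ is an isomorphism between two copies of $k$, the direct image of $G$ on $T$ is $E$. On the other hand, $G$ is an extension of $E'\boxtimes\cO$ by $E^n\boxtimes\cO(-2)[1-n]$. So it has Tor-amplitude in $[0,n-1]$, and the induction hypothesis applies to it.
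\end{pf}

\subsection{Realization of a category of given type}

\begin{prop}\label{real}
Let $\cC$ be a category of type $\tau$. There are a tower $W$ over $\Spec k$ and an embedding $\cC\subset D(W)$ such that $D(W)/\cC$ has a type $\sigma$ with
$$\{W\}=\{\tau\}+\{\sigma\}.$$
\end{prop}

\begin{pf}
We use induction on the length of $\tau$. If $\tau$ is empty, take $W=\Spec k$. If $\tau=(X)$, embed $X$ in a projective space $\bbP^N$ with codimension $d\geq2$, and let $W$ be the blowup along $X$. Then $D(W)$ decomposes into $d-1$ copies of $D(X)$ and $N+1$ copies of $D(\Spec k)$, and $\{W\}=(d-1)\{X\}+N+1$. Take for $\cC$ one of the copies of $D(X)$.

In general write $\cC=\cC_1\oslash_M\cC_2$, where $\cC_i$ has type $\tau_i$, the lists $\tau_i$ are nonempty and $\tau=\tau_1+\tau_2$. Let $W_i$ and $\sigma_i$ be given by the induction hypothesis. Extend $M$ to a bimodule $M'$ for $D(W_1),D(W_2)$ and put
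$$\cC'=D(W_1)\oslash_{M'}D(W_2).$$
By Remark \ref{extend}, $\cC\subset\cC'$ and $\cC'/\cC$ has type $\sigma_1+\sigma_2$.

Duality identifies $D(W_1)^0$ with $D(W_1)$. By [BLL, Theorem 5.5], the category of perfect modules over $D(W_1)\otimes D(W_2)$ is $D(W_1\times W_2)$. So Proposition \ref{facts} d) gives an object $E\in D(W_1\times W_2)$ and a quasi-isomorphism of bimodules
$$M'(a,b)\simeq\bbR\Gamma\big(W_1\times W_2,(a^\vee\boxtimes b)\otimes E\big).$$
By Lemma \ref{line} we can write $E=\bbR g_*L[m]$ for a tower $g:Z\to W_1\times W_2$. The two projections $p_i:Z\to W_i$ are towers. Let $\rho_i$ be the type of $D(Z)/p_i^*D(W_i)$ given by Lemma \ref{tower}.

Let $F$ be the blowup of $\bbP^2$ at a rational point, $e$ the exceptional curve and $h$ the pullback of a line. The line bundles
$$\cO,\quad\cO(e),\quad\cO(h),\quad\cO(2h)$$
form a full exceptional collection on $F$, and $\bbR\Gamma(F,\cO(e))=k$. Put $W=Z\times F$. This is a tower over $\Spec k$, and $D(W)$ decomposes into four copies of $D(Z)$. Let
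$$\cC''=\big(D(Z)\boxtimes\cO,\ D(Z)\boxtimes\cO(e)\big)$$
be generated by the first two. Then $D(W)/\cC''$ has type $(Z,Z)$.

Embed $D(W_1)$ and $D(W_2)$ in the two summands of $\cC''$ by
$$\Phi_1(a)=p_1^*a\boxtimes\cO,\qquad\Phi_2(b)=(p_2^*b\otimes L[m])\boxtimes\cO(e).$$
The K\"unneth formula and the projection formula give quasi-isomorphisms of bimodules
$$\Hom(\Phi_1(a),\Phi_2(b))\simeq\bbR\Gamma\big(Z,g^*(a^\vee\boxtimes b)\otimes L[m]\big)\simeq M'(a,b).$$
By Proposition \ref{glue}, the images of $\Phi_1$ and $\Phi_2$ generate a subcategory of $\cC''$ equivalent to $\cC'$. Tensoring by $L[m]$ is an autoequivalence of $D(Z)$. So Lemma \ref{quot} b) shows that $\cC''/\cC'$ has type $\rho_1+\rho_2$.

We now have $\cC\subset\cC'\subset\cC''\subset D(W)$. By Lemma \ref{quot} a), $D(W)/\cC$ has type
$$\sigma=\sigma_1+\sigma_2+\rho_1+\rho_2+(Z,Z).$$
Finally $\{\tau_i\}+\{\sigma_i\}+\{\rho_i\}=\{Z\}$ for $i=1,2$. Hence $\{\tau\}+\{\sigma\}=4\{Z\}=\{W\}$.
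\end{pf}

\begin{defn}
A saturated category is {\it geometric} if it embeds in $D(X)$ for some variety $X$.
\end{defn}

\begin{cor}[{[Or3]}]\label{closed}
A gluing of geometric categories is geometric.
\end{cor}

\begin{pf}
By Remark \ref{extend} it embeds in a category of type $(X,Y)$ for some $X$ and $Y$. Apply Proposition \ref{real}.
\end{pf}

\section{Grothendieck ring of geometric categories}

\subsection{The two rings}

\begin{defn}
Let $\Ggm$ be the abelian group generated by the equivalence classes of geometric categories, with the relation $[\cC]=[\cA]+[\cB]$ whenever $\cC=(\cA,\cB)$.

Let $\Gamma$ be the abelian group generated by symbols $[X]$, one for each variety $X$, with the relation $[X]=[Y_1]+\dots+[Y_n]$ whenever $D(X)$ has type $(Y_1,\dots,Y_n)$. For a list $\tau$, let $[\tau]\in\Gamma$ be the sum of the symbols of its members.
\end{defn}

The product $\bullet$ of [BLL] makes both groups commutative rings. There is a ring homomorphism
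$$\beta:\Gamma\longrightarrow\Ggm,\qquad [X]\mapsto[D(X)].$$

\begin{remark}
In [BLL] the target of $\beta$ is the group $\cP\cT$ generated by all pretriangulated categories. As is well known, some finiteness condition is needed there. Indeed, the sum $\cA^\infty$ of countably many copies of $\cA$ satisfies $\cA^\infty\simeq\cA\oplus\cA^\infty$, which forces $[\cA]=0$.
\end{remark}

\subsection{Stable equivalence}

The auxiliary categories in an equality of $\Ggm$ are arbitrary geometric categories. We will show that they can be traded for varieties.

\begin{defn}
Geometric categories $\cA$ and $\cB$ are {\it stably equivalent}, written $\cA\sim\cB$, if there are a saturated category $\cC$ and embeddings $\cA\subset\cC$, $\cB\subset\cC$ such that $\cC/\cA$ and $\cC/\cB$ have a common type.
\end{defn}

We do not ask that the two quotients be equivalent. By Corollary \ref{closed} the category $\cC$ is geometric. So $\cA\sim\cB$ implies $[\cA]=[\cB]$ in $\Ggm$.

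\begin{lemma}\label{equiv}
Stable equivalence is an equivalence relation. If $\cA\sim\cB$, then $\cA\oplus\cE\sim\cB\oplus\cE$ for every geometric $\cE$.
\end{lemma}

\begin{pf}
For the second assertion replace $\cC$ by $\cC\oplus\cE$. In the first, only transitivity needs a proof.

Let $\cC$ contain $\cA$ and $\cB$ with quotients of type $\rho$. Let $\cC'$ contain $\cB$ and $\cA'$ with quotients of type $\rho'$. Write
$$\cC=\cK\oslash_M\cB,\qquad\cC'=\cK'\oslash_{M'}\cB,$$
so that $\cK$ has type $\rho$ and $\cK'$ has type $\rho'$. Let $\cC''$ be the gluing of $\cK\oplus\cK'$ and $\cB$ along the bimodule which is $M$ on $\cK$ and $M'$ on $\cK'$. Since $\cK$ and $\cK'$ are orthogonal in both directions,
$$\cC''=(\cK',\cK,\cB)=(\cK',\cC),\qquad\cC''=(\cK,\cK',\cB)=(\cK,\cC').$$
Apply Lemma \ref{quot} a) to $\cA\subset\cC\subset\cC''$ and to $\cA'\subset\cC'\subset\cC''$. It shows that both $\cC''/\cA$ and $\cC''/\cA'$ have type $\rho+\rho'$.
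\end{pf}

The next lemma is where the non-variety summands are removed.

\begin{lemma}\label{reglue}
Let $\cA$ and $\cB$ be geometric, and let $M_1$, $M_2$ be bimodules. Then $\cA\oslash_{M_1}\cB\sim\cA\oslash_{M_2}\cB$. In particular, if $\cC=(\cA,\cB)$ is geometric, then $\cC\sim\cA\oplus\cB$.
\end{lemma}

\begin{pf}
Take two copies $\cA_1,\cA_2$ of $\cA$. Let $\cE$ be the gluing of $\cA_1\oplus\cA_2$ and $\cB$ along the bimodule which is $M_i$ on $\cA_i$. It contains both categories to be compared, each with quotient $\cA$. We now complete these two quotients to the derived category of a variety, both at once.

Choose a variety $X$ with $D(X)=\cA'\oslash_N\cA$. Consider the bimodule for $\cA'$ and $\cA_1\oplus\cA_2$ which is $N$ on each $\cA_i$. By Remark \ref{extend} it extends to a bimodule $N'$ for $\cA'$ and $\cE$. Put $\cE'=\cA'\oslash_{N'}\cE$. Since $\cA_1$ and $\cA_2$ are orthogonal in both directions,
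$$\cE'=(\cA',\cA_2,\cA_1,\cB)=(\cA',\cA_1,\cA_2,\cB).$$
By Proposition \ref{glue} we have $(\cA',\cA_i)\simeq D(X)$ and $(\cA_i,\cB)\simeq\cA\oslash_{M_i}\cB$ for $i=1,2$. Thus each category $\cA\oslash_{M_i}\cB$ embeds in $\cE'$ with quotient $D(X)$.
\end{pf}

\begin{lemma}\label{cancel}
Let $\cA$, $\cB$, $\cE$ be geometric. If $\cA\oplus\cE\sim\cB\oplus\cE$, then $\cA\sim\cB$.
\end{lemma}

\begin{pf}
Choose a variety $X$ with $D(X)=(\cE',\cE)$. By Lemmas \ref{equiv} and \ref{reglue},
$$\cA\oplus D(X)\sim\cA\oplus\cE\oplus\cE'\sim\cB\oplus\cE\oplus\cE'\sim\cB\oplus D(X).$$
Let $\cC$ contain the two outer categories with quotients of type $\rho$. By Lemma \ref{quot} a), both $\cC/\cA$ and $\cC/\cB$ have type $\rho+(X)$.
\end{pf}

\begin{prop}\label{stable}
Two geometric categories have the same class in $\Ggm$ if and only if they are stably equivalent.
\end{prop}

\begin{pf}
One direction was noted above. For the other, let $\cM$ be the set of stable equivalence classes. By Lemma \ref{equiv} it is a commutative monoid under $\oplus$. By Lemma \ref{cancel} it embeds in its group completion $\cM^{\rm gp}$. By Lemma \ref{reglue}, sending a category to its stable equivalence class respects the relations of $\Ggm$, and so defines a homomorphism $\Ggm\to\cM^{\rm gp}$. Hence equality in $\Ggm$ implies equality in $\cM$.
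\end{pf}

\subsection{The main theorem}

\begin{thm}\label{main}
For two lists of varieties $\tau$ and $\tau'$ the following are equivalent:

a) $[\tau]=[\tau']$ in $\Gamma$;

b) $[D(\tau)]=[D(\tau')]$ in $\Ggm$;

c) there are a tower $W$ over $\Spec k$ and a list $\zeta$ such that $D(W)$ has both types $\tau+\zeta$ and $\tau'+\zeta$, and $\{W\}=\{\tau\}+\{\zeta\}$.

In particular, the homomorphism $\beta:\Gamma\to\Ggm$ is injective.
\end{thm}

\begin{pf}
Clearly a) implies b). If c) holds, then $[\tau]+[\zeta]=[W]=[\tau']+[\zeta]$ by two of the defining relations of $\Gamma$. This gives a).

Assume b). By Proposition \ref{stable} there is a category $\cC$ which contains $D(\tau)$ and $D(\tau')$ with quotients of a common type $\rho$. Thus $\cC$ has both types $\tau+\rho$ and $\tau'+\rho$. Apply Proposition \ref{real} to the first of them. We obtain an embedding $\cC\subset D(W)$ whose quotient has a type $\sigma$ with $\{W\}=\{\tau\}+\{\rho\}+\{\sigma\}$. Then c) holds with $\zeta=\rho+\sigma$.

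Every element of $\Gamma$ has the form $[\tau]-[\tau']$, so $\beta$ is injective.
\end{pf}

\begin{example}
Suppose that $D(X)$ and $D(Y)$ contain exceptional collections of lengths $m$ and $n$ whose orthogonals are equivalent DG categories. Then $[X]-m=[Y]-n$ holds already in $\Gamma$.
\end{example}

\begin{remark}
By [Or2], a fully faithful exact functor between derived categories of varieties is represented by an object on the product, and so lifts to a quasi-functor. Hence the types of $D(W)$ depend only on the triangulated category. Theorem \ref{main} therefore shows that the subring of $\Ggm$ generated by varieties can be presented without enhancements.
\end{remark}

\section{An application: the image of $\Gamma$}

From now on we regard $\Gamma$ as a subring of $\Ggm$.

\begin{thm}
Let $\cA$ be a geometric category. Then $[\cA]\in\Gamma$ if and only if there are varieties $W,Z_1,\dots,Z_r$ and a semiorthogonal decomposition
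$$D(W)=(\cA,D(Z_1),\dots,D(Z_r)).$$
In that case $W$ can be chosen rational.
\end{thm}

\begin{pf}
Such a decomposition gives $[\cA]=[W]-\sum[Z_i]\in\Gamma$.

Conversely, let $[\cA]=[\tau]-[\tau']$. By Proposition \ref{stable} there is a category $\cC$ which contains $\cA\oplus D(\tau')$ and $D(\tau)$ with quotients of a common type $\rho$. Then $\cC$ has type $\tau+\rho$, and $\cC/\cA$ has type $\tau'+\rho$. By Proposition \ref{real}, $\cC$ embeds in $D(W)$ for a rational variety $W$, with quotient of some type $\sigma$. By Lemma \ref{quot} a), $D(W)/\cA$ has type $\tau'+\rho+\sigma$.
\end{pf}

Injectivity can also be stated in terms of invariants.

\begin{cor}
Let $f$ be a function on varieties with values in a divisible abelian group. Assume that $f(X)=\sum f(Y_i)$ whenever $D(X)=(D(Y_1),\dots,D(Y_n))$. Then $f$ extends to a function on all geometric categories which is additive in all semiorthogonal decompositions.
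\end{cor}

\begin{pf}
The function $f$ defines a homomorphism on $\Gamma$. A homomorphism to a divisible group extends from the subgroup $\Gamma$ to $\Ggm$.
\end{pf}

\section{Another application: the kernel of the motivic measure}

Let $k$ have characteristic zero. By [Bit], the ring $K_0[\cV_k]$ is generated by the classes of smooth projective varieties, subject to the blowup relations. As in [BLL, Section 7], this gives a surjective homomorphism
$$\bar\mu:K_0[\cV_k]/\langle\bbL-1\rangle\longrightarrow\Gamma,\qquad\{X\}\mapsto[X].$$

\begin{defn}
The {\it defect} of a decomposition $D(W)=(D(Y_1),\dots,D(Y_n))$ is the element $\{W\}-\sum\{Y_i\}$ of $K_0[\cV_k]/\langle\bbL-1\rangle$.
\end{defn}

The standard decompositions of projective bundles and blowups have defect zero. By the definition of $\Gamma$, the kernel of $\bar\mu$ is generated by the defects. It turns out that no sums or differences are needed.

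\begin{thm}
For $a\in K_0[\cV_k]/\langle\bbL-1\rangle$ the following are equivalent:

a) $\bar\mu(a)=0$ in $\Gamma$;

b) the image of $a$ in $\Ggm$ is zero;

c) $a$ is the defect of a decomposition of $D(W)$ for a rational variety $W$.

In particular, the defects form an ideal.
\end{thm}

\begin{pf}
The implications from c) to a) and from a) to b) are clear. Assume b), and write $a=\{\tau\}-\{\tau'\}$ for two lists. Let $W$ and $\zeta$ be as in Theorem \ref{main} c). The category $D(W)$ has a decomposition of type $\tau'+\zeta$, and its defect is
$$\{W\}-\{\tau'\}-\{\zeta\}=\{\tau\}-\{\tau'\}=a.$$
\end{pf}

\end{document}
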